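\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Id}{\operatorname{Ideal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dt}{\mathrm{d}_\tau}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On generators of pure C*-algebras and of $\mathrm{C}_r^*(\mathbb F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

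\begin{abstract}
Every separable pure C*-algebra whose quasitraces are traces is shown to be singly generated; no unit, simplicity, or finiteness is required. If the algebra is simple, then any non-scalar element generates it together with a generic self-adjoint element. In particular, for $2\le n\le\infty$, a generic element of $\mathrm{C}_r^*(\mathbb F_n)$ is a generator, and every non-scalar self-adjoint element is the real part of a generator.
\end{abstract}

\maketitle

\section{Introduction}

The generator problem, from Kadison's list (see \cite{Ge}), asks whether one element suffices to generate a von Neumann algebra with separable predual. An affirmative solution was given recently in \cite{OpenAI}. For separable C*-algebras the answer depends on regularity. Stable algebras and unital $\mathcal Z$-stable algebras have a single generator (\cite{OZ}, \cite{TW}), but some simple AH algebras do not (\cite{ELN1}). Elliott, Li, and Niu exhibited a generator of $\mathrm C_r^*(\mathbb F_2)$ in \cite{ELN2}, and results for algebras with comparison followed (\cite{BCC}, \cite{ELN3}, \cite{Ma}). In \cite{ELN3}, single generation is proved for unital algebras which have tracial states, strict comparison by them, and a unital copy of $\mathcal Z$. This covers the unital pure algebras of stable rank one whose quasitraces are traces, and so every $\mathrm C_r^*(\mathbb F_n)$, $n\ge2$.

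Less is known about the stronger property that the generators are dense (\cite{Th21}). It holds for $\mathcal Z$-stable algebras which have real rank zero or are approximately subhomogeneous (\cite{Th22}, \cite{Th23}), for simple tracially AF algebras (\cite{BCC}), and for those of the unital pure algebras just mentioned which have real rank zero (\cite{ELN3}). None of these results applies to $\mathrm C_r^*(\mathbb F_n)$, which is not nuclear and has no non-trivial projections.

The first theorem of this paper removes the unit and the stable rank hypothesis from the single generation theorem for pure algebras. Quasitraces are understood to be lower semicontinuous $[0,\infty]$-valued $2$-quasitraces.

\begin{thm}\label{A}
Let $A$ be a separable pure C*-algebra on which every quasitrace is a trace. Then $A$ is singly generated.
\end{thm}

For simple algebras, one half of the generator can be prescribed, and the other half chosen generically. An element of $A$ is called non-scalar if it is not a multiple of the unit (if $A$ has no unit, this means non-zero).

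\begin{thm}\label{B}
Let $A$ be as in Theorem \ref{A}, and simple. For every non-scalar $a\in A$, the set
$$\{b\in A_\sa:\ \Cs(a,b)=A\}$$
is a norm-dense $G_\delta$ subset of $A_\sa$. Consequently, the generators of $A$ form a norm-dense $G_\delta$ subset of $A$, and $A$ has generator rank one.
\end{thm}

This is an analogue of the theorem of Guralnick and Kantor that every non-identity element of a finite simple group belongs to a generating pair (\cite{GK}).

Thiel has shown that a C*-algebra with the Global Glimm Property and strict comparison by traces is pure (\cite{Th26}). Theorem \ref{B} therefore applies to every separable, simple, non-elementary C*-algebra with strict comparison by traces. Thus, in the simple case, both real rank zero and the unit are removed from the density theorem of \cite{ELN3}. The algebras $\mathrm C_r^*(\mathbb F_n)$ are simple and have strict comparison by their unique trace (\cite{Powers}, \cite{AGKP}, \cite[Proposition 6.3.2]{Robert}), which gives the following strengthening of the generation theorem of \cite{ELN2}.

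\begin{cor}
Let $2\le n\le\infty$. A generic element of $\mathrm C_r^*(\mathbb F_n)$ is a generator. A self-adjoint element of $\mathrm C_r^*(\mathbb F_n)$ is the real part of a generator if and only if it is not a scalar.
\end{cor}

\subsubsection*{Attribution}
No earlier generation theorem is used below, but several earlier ideas are. The perturbation which accumulates along a long word (Lemma \ref{round}) is adapted from \cite{OpenAI}; here the lines of a finite plane take the place of free independence. The proof of Theorem \ref{phase} follows the pattern of Popa's incremental patching (\cite{Popa}). Comparison is used to store tracially small errors in \cite{BCC} and \cite{ELN3}, and the latter also passes through a uniform bound on the number of generators. Recovering matrix entries by means of spectral labels goes back to \cite{OZ} and \cite{TW}. The first step of Lemma \ref{mult} is a form of tracial real rank zero; compare \cite{Lin} and \cite{EHSSTW}.

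\section{Comparison, spectral subalgebras, and random phases}

\subsection{Comparison and divisibility}

Write $\tilde A$ for the minimal unitization of $A$, and $\T(A)$ for the set of tracial states, which may be empty. For $e\ge0$, write $\Her(e)=\overline{eAe}$, and $\Id(e)$ for the closed ideal generated by $e$. The Cuntz class of $e$ is $[e]$, and $\ll$ denotes compact containment; see \cite{APT}. A trace means a lower semicontinuous $[0,\infty]$-valued trace, extended to $A\otimes\mathcal K$, and $\dt(x)=\lim_n\tau((x^*x)^{1/n})$.

Call $A$ \emph{admissible} if it is separable and has the following two properties.
\begin{itemize}
\item \emph{Strict comparison by traces.} If $x,y$ are Cuntz classes and, for some $0<\gamma<1$, one has $\dt(x)\le\gamma\,\dt(y)$ for all traces $\tau$, then $x\le y$.
\item \emph{Almost divisibility.} If $x'\ll x$ and $n\ge1$, there are $y'\ll y$ with $ny\le x$ and $x'\le(n+1)y'$.
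\end{itemize}
These are exactly the algebras of Theorem \ref{A} (see \cite[Section 3]{NR}). Hereditary sub-C*-algebras of $A\otimes\mathcal K$ are again admissible, because traces restrict to them and their Cuntz semigroups are ideals of that of $A$.

The following standard facts will be used. The first three hold in any C*-algebra.
\begin{enumerate}
\item[(C1)] If $a,e_j\in A_+$ and $[a]\le[e_1]+\dots+[e_n]$, and $f\ge0$ is continuous and vanishes near $0$, then $f(a)=\sum_jx_j^*x_j$ with $x_j\in\overline{e_jA}$.
\item[(C2)] If $y_1+\dots+y_n\le[b]$ and $y_j'\ll y_j$, then there are orthogonal positive contractions $e_j\in\Her(b)$, and $e_j'\ge0$, with $e_je_j'=e_j'$, $y_j'\le[e_j']$, and $[e_j]\le y_j$. If the pairs $(y_j',y_j)$ coincide, one may also require that $e_1=g_j^*g_j$ and $e_j=g_jg_j^*$ for some $g_j$.
\item[(C3)] $[(h+k)_+]\le[h_+]+[k_+]$ for self-adjoint $h,k$.
\item[(C4)] If $B$ is admissible, $c\in B$ is strictly positive, and a Cuntz class $x$ of $B$ satisfies $\dt(x)\le1/2$ for all $\tau\in\T(B)$, then $x\le[c]$.
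\end{enumerate}
For (C4), note that a non-zero trace with $\dt(c)<\infty$ is a multiple of a tracial state.

\begin{lem}\label{small}
Let $A$ be admissible, and let $d_0,\dots,d_m\in A_+$ satisfy $d_0\in\Id(d_j)$ for $1\le j\le m$. Let $\eps>0$ and $k\ge2$. There are orthogonal, Cuntz equivalent, positive contractions $q_1,q_2\in\Her(d_1)$, and $q'\ge0$ with $q_1q'=q'$, such that
$$(d_0-\eps)_+\in\Id(q')\quad\text{and}\quad k[q_1]\le[d_j],\quad 1\le j\le m.$$
\end{lem}

\begin{proof}
Put $x=[(d_0-\eps/2)_+]$, and choose $M$ with $x\le M[d_j]$ for all $j$. With $n=2kM$, choose $y'\ll y$ such that $ny\le x$ and $[(d_0-\eps)_+]\le(n+1)y'$. Comparison gives $ky\le[d_j]$. Apply (C2) to $2y\le[d_1]$.
\end{proof}

\subsection{Spectral subalgebras}

Let $b\in A_\sa$, and let $U\subseteq\mathbb R$ be open. Fix a continuous function $g_U\ge0$ which is non-zero precisely on $U$, and put
$$b_U=g_U(b),\qquad A_b(U)=\overline{b_UAb_U}.$$
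The support of $A_b(U)$ in $A^{**}$ is the spectral projection $1_U(b)$. Call $b'\in A_\sa$ a \emph{$U$-perturbation} of $b$ if
$$b'-b\in A_b(U)\quad\text{and}\quad 1_U(b')=1_U(b).$$
In this case $g(b')=g(b)$ whenever $g$ is constant on $U$. The relation is transitive, and persists if $U$ is enlarged. One example is $ubu^*$, with $u\in1+A_b(U)$ unitary. Another is $b+h$, where $h\in A_b(V)_\sa$ and $\|h\|<\dist(V,\mathbb R\setminus U)$; this is seen by decomposing along $1_V(b)$.

\subsection{Random phases}

The next theorem supplies an element which behaves, at all tracial states at once, like a random scalar of modulus $1/5$. Its proof is in the appendix.

\begin{thm}\label{phase}
Let $B$ be admissible, let $G$ be a finite set of multipliers of $B$, and let $\eps>0$. Put $\kappa=1/25$. There is a contraction $\lambda\in B$ such that, for all $\tau\in\T(B)$,
\begin{align*}
|\tau(\lambda x)|<\eps,\quad |\tau(\lambda x\lambda y)|&<\eps, && x,y\in G,\\
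|\tau(\lambda^*\lambda x)-\kappa\tau(x)|&<\eps, && x\in G\cap B.
\end{align*}
\end{thm}

When this theorem is applied, $o(1)$ will denote a quantity which can be made as small as desired, uniformly in $\tau$, by the choice of $G$ and $\eps$.

\section{Admissible C*-algebras are singly generated}

Theorem \ref{A} will be proved in the following form; the generator is $a+ib$.

\begin{thm}\label{main}
Let $A$ be admissible. There are a full element $b\in A_+$ and self-adjoint elements $a'\in\Her(b)$ and $a\in A$ such that
$$\Cs(a',b)=\Her(b)\quad\text{and}\quad\Cs(a,b)=A.$$
\end{thm}

Six lemmas are needed. The first four show that any finite set is approximately generated by sixty elements. The last two produce $b$.

\subsection{Approximate generation by sixty elements}

Throughout this subsection, $B$ is admissible.

\begin{lem}\label{pack}
Let $z_1,\dots,z_m\in B$, and let $R\ge1$ be an integer with $\sum_j\dt(z_j)\le R$ for all $\tau\in\T(B)$. For every $\eps>0$, there is a sub-C*-algebra $C\subseteq B$, generated by $4R+3$ elements, with $\dist(z_j,C)\le\eps$ for all $j$.
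\end{lem}

\begin{proof}
Choose $y_j'\ll y_j$ with $2Ry_j\le[|z_j|]$ and $[(|z_j|-\eps/3)_+]\le(2R+1)y_j'$. By (C4), the sum $\sum_jy_j$ is dominated by the class of a strictly positive element. Take $e_j,e_j'\in B$ as in (C2). Let $0\le f\le1$ vanish on $[0,2\eps/3]$ and equal $1$ on $[\eps,\infty)$. By (C1), there are columns $x_j$ of length $2R+1$, with entries in $\overline{e_j'B}$, such that $x_j^*x_j=f(|z_j|)$. Put
$$X=\sum_jx_j,\qquad Y=\sum_jx_jz_j^*,\qquad L=\sum_jje_j,$$
and let $C$ be generated by $L$ and the entries of $X$ and $Y$. One has $Lx_j=jx_j$, and $x_l^*x_j=0$ for $l\ne j$. If $P_j$ is a polynomial with $P_j(l)=\delta_{jl}$ for $0\le l\le m$, then $z_jf(|z_j|)=Y^*P_j(L)X\in C$.
\end{proof}

Let $\mathcal U$ be the group of unitaries in $1+B\subseteq\tilde B$. For $\tau\in\T(B)$, write $\|x\|_2=\tau(x^*x)^{1/2}$. For families $x,y\in\tilde B^\Omega$ indexed by a finite set $\Omega$, put
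$$\langle x,y\rangle_\tau=\frac1{|\Omega|}\sum_{\omega\in\Omega}\re\tau(x_\omega^*y_\omega),\qquad\|x\|_\tau^2=\langle x,x\rangle_\tau.$$
Suppose that $\Omega=(\mathbb Z/p)^2\times I$, with $p$ prime. A pair $\ell=(s,t)\in(\mathbb Z/p)^2$ also names the line $\{(j,sj+t):j\in\mathbb Z/p\}$. Two of these $p^2$ lines meet in at most one point, and each point lies on $p$ of them. For $u\in\mathcal U^\Omega$, define $w(u)\in\mathcal U^\Omega$ by the ordered products
$$w(u)_{\ell,\nu}=\prod_{j=0}^{p-1}u_{(j,sj+t),\nu},\qquad\nu\in I.$$
Telescoping and the Cauchy--Schwarz inequality give
\begin{equation}\label{lip}
\|w(u)-w(u')\|_\tau\le p\|u-u'\|_\tau.
\end{equation}

\begin{lem}\label{round}
Let $u\in\mathcal U^\Omega$, let $r\in B^\Omega$ be a family of self-adjoint contractions, and let $\eta>0$. Put $\theta=\kappa^2/16$. There are $u'\in\mathcal U^\Omega$ and $p^2$ contractions $\lambda_\ell\in B$ such that, with $y_{\ell,\nu}=\lambda_\ell^*w(u')_{\ell,\nu}$,
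$$\|u'-u\|_\tau^2\le1/p\quad\text{and}\quad\langle r,y\rangle_\tau\ge\theta\|r\|_\tau^2-\eta,\qquad\tau\in\T(B).$$
\end{lem}

\begin{proof}
Treat the lines one at a time, modifying the family of unitaries at each step. The step at $\ell$ is made for all $\nu\in I$ simultaneously, with a single $\lambda=\lambda_\ell$ from Theorem \ref{phase}. The index $\nu$ is suppressed.

Let $v_0,\dots,v_{p-1}$ be the current unitaries along $\ell$. Put $P_j=v_0\cdots v_{j-1}$, with $P_0=1$, and $w=P_p$. With $\gamma=\kappa/4$, set
$$h=\gamma\im(\lambda r_\ell w^*),\quad\text{so that}\quad\|h\|_2\le\gamma\|r_\ell\|_2.$$
Replace $v_j$ by $P_j^*e^{ih/p}P_jv_j=P_j^*e^{ih/p}P_{j+1}$. The product along $\ell$ becomes $e^{ih}w$. One has
$$\tau(r_\ell\lambda^*(1+ih)w)=\tau(r_\ell\lambda^*w)+\frac\gamma2\tau(\lambda^*\lambda r_\ell^2)-\frac\gamma2\tau((r_\ell\lambda^*w)^2)=\frac{\gamma\kappa}2\|r_\ell\|_2^2+o(1).$$
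Since $|e^{it}-1-it|\le t^2/2$, it follows that
\begin{equation}\label{gain}
\re\tau(r_\ell\lambda^*e^{ih}w)\ge\Big(\frac{\gamma\kappa}2-\frac{\gamma^2}2\Big)\|r_\ell\|_2^2-o(1).
\end{equation}
If $z$ is one of finitely many contractions specified before $\lambda$ is chosen, then $\tau(zh)=o(1)$, and so
\begin{equation}\label{loss}
|\tau(z(e^{ih/p}-1))|\le\frac{\gamma^2}{2p^2}\|r_\ell\|_2^2+o(1).
\end{equation}

Let $\ell'$ be a line treated earlier, and $w'$ the current product along it. At most one factor of $w'$ is modified, so the change in $\tau(r_{\ell'}\lambda_{\ell'}^*w')$ is bounded by \eqref{loss}. There are fewer than $p^2$ such lines. Together with \eqref{gain}, this shows that the sum of $\re\tau(r_{\ell'}\lambda_{\ell'}^*w')$ over all treated lines, now including $\ell$, grows at this step by at least
$$(\gamma\kappa/2-\gamma^2)\|r_\ell\|_2^2-o(1)=\theta\|r_\ell\|_2^2-o(1).$$
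Summing over $\ell$ and $\nu$ gives the second inequality.

If $v$ is the current unitary at a point $\omega$, then $\|v-u_\omega\|_2^2=2-2\re\tau(u_\omega^*v)$. By \eqref{loss}, this grows by at most $\gamma^2/p^2+o(1)$ at each of the $p$ lines through $\omega$. The first inequality follows.
\end{proof}

\begin{lem}\label{code}
For $k\ge1$ and $\rho>0$, there are integers $M,H\ge1$, independent of $B$, with the following property. Suppose that $M$ divides $|\Omega|$, and let $z^1,\dots,z^k\in B^\Omega$ be families of self-adjoint contractions. Then there are a sub-C*-algebra $C\subseteq B$, generated by $|\Omega|+H$ elements, and self-adjoint families $Y^l\in C^\Omega$, such that
$$\|z^l-Y^l\|_\tau\le\rho,\qquad1\le l\le k,\ \tau\in\T(B).$$
\end{lem}

\begin{proof}
Choose $0<t<1$ and $J\ge1$ with $(1-\theta t)^J+2t/\theta\le\rho^2/4$. Choose primes $p_1,\dots,p_{kJ}$ growing so fast that
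\begin{equation}\label{primes}
\sum_jp_j\sum_{m>j}p_m^{-1/2}\le\rho/2.
\end{equation}
Put $M=\prod_jp_j^2$ and $H=\sum_jp_j^2$. Let $\chi$ be the nearest-point retraction of $\mathbb R$ onto $[-1,1]$. Being $1$-Lipschitz, $\chi$ is contractive for $\|\cdot\|_2$ on self-adjoint elements.

Starting from $u^{(0)}=1$, perform $kJ$ rounds, devoting $J$ consecutive rounds to each $z=z^l$. The approximant $Y$ of $z$ is initially $0$. In round $j$, identify $\Omega$ with a set $(\mathbb Z/p_j)^2\times I_j$, and apply Lemma \ref{round} to $u^{(j-1)}$, $r=(z-Y)/2$, and $\eta=t/4$. This gives $u^{(j)}$ and $y^{(j)}$. Replace $Y$ by $Y'=\chi(Y+t\re y^{(j)})$. Since $\chi(z)=z$,
$$\|z-Y'\|_\tau^2\le\|z-Y\|_\tau^2-4t\langle r,y^{(j)}\rangle_\tau+t^2\le(1-\theta t)\|z-Y\|_\tau^2+2t^2.$$
After $J$ rounds, $\|z-Y\|_\tau\le\rho/2$.

Let $u=u^{(kJ)}$, and let $C$ be generated by the elements $u_\omega-1$ and the $H$ contractions $\lambda_\ell$ from all the rounds. Recompute the approximants, using $u$ instead of $u^{(j)}$ in the formula for each $y^{(j)}$. They now belong to $C^\Omega$. By \eqref{lip} and \eqref{primes}, they have moved by at most $\rho/2$.
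\end{proof}

\begin{lem}\label{sixty}
Let $A$ be admissible, let $F\subseteq A$ be finite, and let $\eps>0$. There is a sub-C*-algebra $N\subseteq A$, generated by $60$ elements, such that $\dist(x,N)\le3\eps$ for $x\in F$.
\end{lem}

\begin{proof}
Let $c\in A$ be strictly positive. By scaling and approximation, it is enough to treat $k$ contractions which satisfy $f(c)x=x=xf(c)$, where $0\le f\le1$ vanishes on some interval $[0,2\delta]$. Take $M,H$ from Lemma \ref{code} for $2k$ families and $\rho=\eps/(2k)$. Let $n\ge2$ be a multiple of $M$ with $n^2\ge H$, and put $m=n-1$.

By almost divisibility and (C2), there are positive contractions $e,\hat e\in A$ and elements $g_1,\dots,g_m\in A$ such that
$$\hat ee=e,\qquad g_j^*g_l=\delta_{jl}\hat e,\qquad[(c-\delta)_+]\le n[e].$$
Put $B=\Her(e)$. By (C1), there is a column $X$, with $n$ entries in $\overline{eA}$, such that $X^*X=f(c)$. For $x\in F$, the matrix $\hat x=XxX^*\in\mathrm M_n(B)$ is a contraction, and $x=X^*\hat xX$.

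The real and imaginary parts of the entries of the matrices $\sqrt n\,\hat x$ form $2k$ self-adjoint families $z^l$, indexed by $\Omega=\{1,\dots,n\}^2$, with $\|z^l\|_\tau\le1$ for $\tau\in\T(B)$. With $T=\sqrt{2k}$ and $\chi$ as above, write $z^l=T\chi(z^l/T)+s^l$. By Chebyshev's inequality,
\begin{equation}\label{spikes}
\sum_{l,\omega}\dt(s^l_\omega)\le2kn^2/T^2=n^2.
\end{equation}
Apply Lemma \ref{code} to the families $\chi(z^l/T)$. It gives an algebra $C\subseteq B$ with at most $2n^2$ generators, and decompositions $\hat x=\xi_x+\sigma_x+\zeta_x$. Here $\xi_x\in\mathrm M_n(C)$, the entries of $\sigma_x$ are linear combinations of the $s^l_\omega$, and
$$(\mathrm{tr}_n\otimes\tau)(\zeta_x^*\zeta_x)\le2T^2\rho^2=\eps^2/k,\qquad\tau\in\T(B),$$
with $\mathrm{tr}_n$ the normalized trace. Replacing $|\zeta_x|$ by $(|\zeta_x|-\eps)_+$ in the polar decomposition gives $\zeta_x'$, within $\eps$ of $\zeta_x$, whose rank is at most $1/k$ at each tracial state of $\mathrm M_n(B)$.

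Apply Lemma \ref{pack} in $\mathrm M_n(B)$ to the $\zeta_x'$, with $R=1$; the seven resulting matrices have $7n^2$ entries. Apply it also in $B$ to the $s^l_\omega$, with $R=n^2$ (see \eqref{spikes}); this takes $4n^2+3\le5n^2$ elements. With sufficiently small tolerances, one obtains $C'\subseteq B$, generated by $14n^2\le56m^2$ elements, such that $\dist(\hat x,\mathrm M_n(C'))\le3\eps$ for $x\in F$.

It remains to find $60$ elements which generate an algebra containing $C'$ and the entries of $X$. The two elements $g_1$ and $S=\sum_{j<m}g_{j+1}g_j^*$ give $g_j':=S^{j-1}g_1=g_j\hat e^{j-1}$. Any $m^2$ elements $b_{jl}\in B$ are then recovered from the single element $Z=\sum g_jb_{jl}g_l^*$, as $b_{jl}=g_j'^*Zg_l'$. Any $m$ elements $X_j\in\overline{eA}$ are recovered from $Z=\sum g_jX_j$, as $X_j=g_j'^*Z$. Since $n\le2m$, a total of $2+56+2$ elements suffices.
\end{proof}

\subsection{Elements of small spectral multiplicity}

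\begin{lem}\label{mult}
Let $A$ be admissible, let $U\subseteq\mathbb R\setminus\{0\}$ be open, let $K\subseteq U$ be compact, and let $k\ge1$. Consider the following condition on $b\in A_\sa$:
\begin{equation}\label{thin}
\text{each $t\in K$ has an open neighbourhood $I\subseteq U$ with $k[b_I]\le[b_U]$.}
\end{equation}
This condition is open, and every $b\in A_\sa$ has arbitrarily close $U$-perturbations satisfying it.
\end{lem}

\begin{proof}
Suppose that $k[b_I]\le[b_U]$, and let $I''\Subset I'\Subset I$ be neighbourhoods of $t$. For some $\delta>0$ and all $b'$ near $b$,
$$k[b'_{I''}]\le k[b_{I'}]\le[(b_U-\delta)_+]\le[b'_U].$$
Since $K$ is compact, \eqref{thin} is open.

Let $\mathcal T$ be the weak* compact set of bounded traces of norm at most one on $A_b(U)$. For a $U$-perturbation $b'$ and $\tau\in\mathcal T$, let $\mu_\tau^{b'}$ be the spectral measure of $b'$ on $U$. It suffices to arrange that
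\begin{equation}\label{atoms}
\mu_\tau^{b'}(\{t\})<1/(2k),\qquad t\in K,\ \tau\in\mathcal T.
\end{equation}
Indeed, let $g_n\in\mathrm C_c(U)$ decrease to $1_{\{t\}}$, with $g_n=1$ near $t$. By compactness, some $n$ satisfies $\tau(g_n(b'))<1/(2k)$ on all of $\mathcal T$, and (C4) gives \eqref{thin}.

\emph{Step 1: moving mass to the ends of an interval.} Let $V=(\alpha,\beta)\subseteq U$ have length at most one, and put $\phi(t)=((t-\alpha)(\beta-t))_+$. We show that for each $\eta>0$ there is a $V$-perturbation $b'$ with $\tau(\phi(b'))<2\eta$ on $\mathcal T$. Any $V$-perturbation is within $\beta-\alpha$ of $b$.

Put $V'=\{\phi>\eta\}$, and fix $0<\sigma<1$ smaller than the distance from $V'$ to $\mathbb R\setminus V$. Given a $V$-perturbation $b'$, take $\lambda$ from Theorem \ref{phase} in $A_{b'}(V')$, on which $b'$ acts as a multiplier, and put $h=\sigma\re\lambda$. Then $b'+h$ is again a $V$-perturbation, and
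$$\phi(b'+h)=\phi(b')+(\alpha+\beta)h-b'h-hb'-h^2.$$
The terms linear in $h$ have trace $o(1)$, and
$$\tau(h^2)\ge\frac{\sigma^2}2\tau\big(\lambda^*\lambda(\phi(b')-\eta)_+\big)-o(1)\ge\frac{\kappa\sigma^2}2\big(\tau(\phi(b'))-\eta\big)-o(1).$$
Hence
$$\tau(\phi(b'+h))-\eta\le(1-\kappa\sigma^2/2)\big(\tau(\phi(b'))-\eta\big)+o(1).$$
Finitely many repetitions give the required element.

\emph{Step 2: splitting the atoms.} Let $0<\eps<1$ be such that the closed $2\eps$-neighbourhood of $K$ lies in $U$. Let $S$ be the set of $s\in\eps\mathbb Z$ for which $J_s=[s-\eps/2,s+\eps/2]$ meets $K$. Let $C_s$ and $C_s^+$ be the open intervals about $s$ of radii $\eps/10$ and $\eps/5$. Apply Step 1 to each of the disjoint intervals of the grid $\eps\mathbb Z$ which have an endpoint in $S$. This gives a $U$-perturbation $b_1$, within $\eps$ of $b$, with
$$\mu_\tau^{b_1}(J_s\setminus C_s)<1/(4k),\qquad s\in S,\ \tau\in\mathcal T.$$
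Let $f$ be the continuous function which is the identity outside the $J_s$, equals $s$ on $C_s^+$, and is affine on the two remaining pieces of $J_s$, fixing the endpoints of $J_s$. Put $n=8k$ and $m_s=\mu_\tau^{b_1}(C_s)$. Almost divisibility and (C2) give orthogonal positive contractions $e_{s,1},\dots,e_{s,n}\in A_{b_1}(C_s^+)$, acting as units on elements $e'_{s,j}$ with $\dt(e'_{s,j})\ge m_s/(n+1)$ for all $\tau$. Set
$$b'=f(b_1)+\sum_{s,j}\frac{j\eps}{4n}e_{s,j}.$$
This is a $U$-perturbation within $2\eps$ of $b$, and $1_{J_s}(b')=1_{J_s}(b_1)$. On $J_s$, the measure $\mu_\tau^{b'}$ has total mass less than $m_s+1/(4k)$, and has mass at least $m_s/(n+1)$ at each of $n$ distinct points. So every point of $J_s$ has mass less than $2/(n+1)+1/(4k)$. This proves \eqref{atoms}.
\end{proof}

\begin{lem}\label{label}
Let $A$ be admissible, let $c\in A$ be a strictly positive contraction, and put $c_n=(c-1/n)_+$. There is $b\in A_+$ with the following properties.
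\begin{enumerate}
\item[(a)] The element $b_{(0,t)}$ is full for every $t>0$.
\item[(b)] If $U\subseteq(0,\infty)$ is open, $e\in A_+$, and $b_U\in\Id(e)$, then each point of $U$ has an open neighbourhood $I$ with $[b_I]\le[e]$.
\item[(c)] For all $n\ge1$ and $k\ge2$, there are $T>0$ and $r\in A_+$ with $k[r]\le[c_{4n}]$ and $\|(c-Tb-r)_+\|<1/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal X$ be the set of $b\in A_+$ such that $\pi(b)$ is non-invertible for every irreducible representation $\pi$. This set is closed and contains $0$. We apply Baire's theorem in $\mathcal X$.

Let $K\subseteq U$ be a compact and an open interval with positive rational endpoints. A $U$-perturbation of an element of $\mathcal X$ lies in $\mathcal X$. By Lemma \ref{mult}, a generic $b\in\mathcal X$ satisfies \eqref{thin} for all such $K,U$ and all $k$. This implies (b). Indeed, a rational interval $U'\Subset U$ about the given point satisfies $[b_{U'}]\le M[e]$ for some $M$, and $2M[b_I]\le[b_{U'}]$ gives $[b_I]\le[e]$ by comparison.

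For fixed $n$ and $k$, the condition in (c) is open. So is the condition
\begin{equation}\label{full}
\dist(c,\Id(b_{(0,1/n)}))<1/n,
\end{equation}
and the conditions \eqref{full} together imply (a). To see that both are dense, let $b\in\mathcal X$ and $0<\eps<1/n$. The algebra $E=A_b((-\infty,\eps))$ is full, by the definition of $\mathcal X$, and is annihilated by $b_0=(b-\eps)_+$. Lemma \ref{small} gives $q_1,q_2,q'\in E$ with $k[q_1]\le[c_{4n}]$ and $c_{2n}\in\Id(q')$. Put
$$b'=b_0+\eps q_1,\qquad b''=b_0+\eps(1-q_1)c_{2n}(1-q_1).$$
Both are within $2\eps$ of $b$. For irreducible $\pi$, either $\pi(b')=\pi(b_0)$, or $\pi(b')$ annihilates $\pi(q_2)\ne0$. Likewise, either $\pi(b'')=\pi(b_0)$, or $\pi(b'')$ annihilates $\pi(q')\ne0$. Thus $b',b''\in\mathcal X$. The element $b'$ satisfies \eqref{full}. The element $b''$ satisfies the condition in (c), because
$$c\le c_{2n}+\frac1{2n}\le\frac2\eps b''+2q_1+\frac1{2n}.\qedhere$$
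\end{proof}

\subsection{Construction of the generator}

\begin{proof}[Proof of Theorem \ref{main}]
Take $b$ from Lemma \ref{label}, scaled so that $\|b\|\le1$. Say that $x\in A$ is \emph{supported on} $E\times E'$ if $x=1_E(b)x1_{E'}(b)$. We construct countably many elements, supported on disjoint rectangles, which generate $A$ together with $b$.

Put $t_0=1$ and $t_1=1/2$. Given $t_k$, with $k\ge1$, use (a) to choose, one below the other, open intervals $W_{k,0},\dots,W_{k,240}$ with disjoint closures in $(0,t_k/4)$, such that each $\Id(b_{W_{k,j}})$ contains $(b-t_k/4)_+$ and $c_{5k}$. Then choose $t_{k+1}>0$ such that these closures lie in $(2t_{k+1},t_k/4)$. By Lemma \ref{small}, there are orthogonal, Cuntz equivalent $q_{k,1},q_{k,2}\in A_b(W_{k,0})_+$ such that $(b-t_k/2)_+\in\Id(q_{k,1})$, and such that $e_k=q_{k,1}+q_{k,2}$ satisfies $[e_k]\le[b_{W_{k,j}}]$ for all $j$.

\emph{Connecting $\Her(b)$ to $e_k$.} By (b), there are continuous functions $g_1,\dots,g_l\ge0$, with positive sum on $[t_k,t_{k-1}]$, such that the support of each lies in an open interval $I\subseteq(t_k/2,2t_{k-1})$ with $[b_I]\le[q_{k,1}]$. One may require that two supports be disjoint if their indices have the same parity. By (C1), write $g_j(b)=x_jx_j^*$, with $x_j^*x_j$ in $\Her(q_{k,1})$ for odd $j$ and in $\Her(q_{k,2})$ for even $j$. Put $X_k=\sum_jx_j$.

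Let $N_0=\Cs(1,b,X_1,X_2,\dots)\subseteq\tilde A$, and let $R_k=\cspan N_0e_kA$. This is a closed right ideal of $A$, invariant under $N_0$. For odd $j$, a suitable function $g$ gives $g(b)X_kq_{k,1}=x_jq_{k,1}$, and so $x_j\in R_k$. The same holds for even $j$. Hence $R_k$ contains $\sum_jg_j(b)$. For $k\ge2$, it therefore contains $e_{k-1}$, and so $R_{k-1}$. By induction, $(b-t_k)_+\in R_k$, and thus
\begin{equation}\label{frame}
\Her((b-t_k)_+)\subseteq\cspan N_0\Her(e_k)N_0.
\end{equation}

\emph{Generating $\Her(b)$.} Choose increasing finite sets $F_k\subseteq\Her((b-t_k)_+)$ with union dense in $\Her(b)$. By \eqref{frame}, and Lemma \ref{sixty} applied to $\Her(e_k)$, there are $240$ positive elements $z_{k,j}\in\Her(e_k)$ such that
$$\dist\big(x,\Cs(b,X_1,X_2,\dots,z_{k,1},\dots,z_{k,240})\big)<1/k,\qquad x\in F_k.$$
After cutting the $z_{k,j}$ down slightly, (C1) gives $z_{k,j}=Z_{k,j}^*Z_{k,j}$, with $Z_{k,j}Z_{k,j}^*\in A_b(W_{k,j})$. Then $b$, the $X_k$, and the $Z_{k,j}$ generate $\Her(b)$.

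\emph{Reaching the kernel of $b$.} One has $[c_{4k}]\le M[b_{W_{k,0}}]$ for some $M$. By (c), comparison, and (C1), there are $T_k>0$ and $y_k\in\overline{b_{W_{k,0}}A}$ with
\begin{equation}\label{cover}
c\le T_kb+y_k^*y_k+2/k.
\end{equation}
Put $Y_k=y_k(1-b/t_{k+2})_+$. Let $N$ be generated by $\Her(b)$ and the $Y_k$, and put $R=\cspan NbA$. Then $R$ contains $b$ and $Y_k^*=\lim_nY_k^*b^{1/n}$. Since $y_k^*-Y_k^*\in\overline{bA}$, it also contains $y_k^*$. By \eqref{cover}, no state of $A$ vanishes on $RR^*$. Hence $R=A$, and
$$A=\cspan RR^*=\cspan N\Her(b)N=N.$$

\emph{Adding the pieces.} The elements $X_k$, $Z_{k,j}$ ($j\ge1$), and $Y_k$ are supported, respectively, on
$$[t_k/2,2t_{k-1}]\times\overline{W_{k,0}},\qquad\overline{W_{k,j}}\times\overline{W_{k,0}},\qquad\overline{W_{k,0}}\times[0,t_{k+2}].$$
These compact rectangles lie in $\{(s,t):s>t\}$. They are pairwise disjoint, since $[t_k/2,2t_{k-1}]$ meets $\overline{W_{l,j}}$ only when $l=k-1$, and $\overline{W_{k+1,0}}$ lies above $2t_{k+2}$. They accumulate only at the origin. Enumerate the elements as $v_1,v_2,\dots$, choose $\delta_n>0$ with $\sum\delta_n\|v_n\|<\infty$, and put
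$$a=\sum_n\delta_n(v_n+v_n^*).$$
For each $n$ there are continuous functions $g,g'$ with $g(b)ag'(b)=\delta_nv_n$. So $\Cs(a,b)=A$. Omitting the $Y_k$ from the sum gives $a'$.
\end{proof}

\begin{rem}
Additivity of traces is essential in Lemma \ref{round}. Does Theorem \ref{A} hold for pure algebras with quasitraces which are not traces?
\end{rem}

\section{Every non-scalar element belongs to a generating pair}

In this section, $A$ is non-zero, simple, and admissible. By almost divisibility, $A$ is not elementary, and so an irreducible representation of $A$ contains no non-zero compact operator. Theorem \ref{B} will follow from the next statement.

\begin{thm}\label{dense}
Let $a\in A_\sa$ be non-scalar, let $x\in A$ be a contraction, and let $0<\eps<1/8$. The set of $b\in A_\sa$ with $\dist(x,\Cs(1,a,b))<15\eps$ is open and dense.
\end{thm}

The generators of a small hereditary subalgebra will be stored at the two ends of the spectrum of $b$. To reach the rest of $A$ from that subalgebra, the eigenspaces of $b$ must first be put in general position.

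\subsection{General position of eigenspaces}

\begin{lem}\label{gp}
Let $b\in A_\sa$, let $U\subseteq\mathbb R$ be open, and let $K\subseteq U\setminus\{0\}$ be compact. Let $y\in A$ satisfy $yA_b(U)\ne0$. There are $U$-perturbations $b'$, arbitrarily close to $b$, such that
$$y^*y+(b'-s_1)^2(b'-s_2)^2(b'-s_3)^2$$
is invertible in $\tilde A$ for all $s_1,s_2,s_3\in K$.
\end{lem}

Since $K$ is compact, the invertibility persists under small changes of $b'$.

\begin{proof}
Put $D=A_b(U)$. Choose open sets $V_0,V$ with $K\subseteq V_0\Subset V\setminus\{0\}$ and $V\Subset U$. Choose a function in $\mathrm C_c(U)$, with values in $[0,1]$ and equal to $1$ on $V$, whose value $g$ at $b$ satisfies $yg\ne0$. Put $z=gy^*yg\in D$, and scale $y$ so that $\|z\|=1$. Let $f(t)=\min(2t,1)$.

\emph{Claim.} Let $b_1$ be a $V$-perturbation of $b$. For $1\le k\le l$, where $l\le4$, let $f_k$ be orthogonal elements with $0\le f_k\le f(z)$, and let $q_k=\phi_k(b_1)$, with $\phi_k\in\mathrm C_c(V_0)$ and $0\le\phi_k\le1$. Suppose that, for all $0<\delta<1$,
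\begin{equation}\label{room}
[q_k]\le[m_k],\quad\text{where}\quad m_k=(f_k-q_k-1+\delta^4)_+.
\end{equation}
Then there are unitaries $u\in1+D$, arbitrarily close to $1$, such that
\begin{equation}\label{inv}
u^*y^*yu+(b_1-s_1)^2(b_1-s_2)^2(b_1-s_3)^2\ \text{ is invertible}
\end{equation}
whenever one of the $\phi_k$ equals $1$ at all three of $s_1,s_2,s_3$.

To prove this, use (C1) to choose $w_k\in\overline{m_kA}$ with $w_k^*w_k=(2q_k-1)_+$. These are contractions in $D$. The compression of $1-f_k+q_k$ to the support of $m_k$ is at most $\delta^4$. Therefore
$$q_kw_k=O(\delta^2),\qquad f(z)w_k=w_k+O(\delta^2),\qquad w_j^*w_k=O(\delta^2)\quad(j\ne k).$$
Here and below the constants depend only on $\|y\|$. Put
$$w=\sum_kw_k,\qquad u=\exp(\delta(gw-w^*g)),\qquad t_k=w_k^*\psi(z)gy^*,$$
where $\psi(t)=1/\max(t,1/2)$. Then $t_kyg=w_k^*f(z)=w_k^*+O(\delta^2)$.

Suppose that $\phi_k$ equals $1$ at $s_1,s_2,s_3$ and that \eqref{inv} fails. In some representation of $\tilde A$, there is a unit vector $\xi$ annihilated by $yu$ and by $\prod_j(b_1-s_j)$. Then $g\xi=q_k\xi=w_k^*w_k\xi=\xi$, and so $w_k^*\xi=O(\delta^2)$. Also $y\xi=O(\delta)$, and so $w_j^*\xi=t_jy\xi+O(\delta^2)=O(\delta)$ for every $j$. Hence $u\xi=g(\xi+\delta w\xi)+O(\delta^2)$, and
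$$0=t_kyu\xi=w_k^*\xi+\delta w_k^*w\xi+O(\delta^2)=\delta\xi+O(\delta^2).$$
This is impossible for small $\delta$. The claim is proved; its proof did not use $\|z\|=1$.

It now suffices to find a $V$-perturbation $b_1$ near $b$, and a unitary $u\in1+D$ near $1$, such that \eqref{inv} holds for all triples in $K$. One then takes $b'=ub_1u^*$. A trace on the simple algebra $A$ is either densely finite, or infinite on every non-zero positive element. There are two cases.

\emph{Case 1: $A$ has a non-zero densely finite trace.} Put $e=(z-3/4)_+$, and choose $M$ with $[b_{V_0}]\le M[e]$. By Lemma \ref{mult}, there are a $V_0$-perturbation $b_1$ near $b$, finitely many compact sets $K_j$ covering $K$, and open sets $I_j$ with $K_j\subseteq I_j\subseteq V_0$, such that $12M[(b_1)_{I_j}]\le M[e]$.

Fix three of the indices, repetitions allowed. Let $\phi_1$ equal $1$ on the corresponding sets $K_j$ and be supported in the union of the corresponding $I_j$. Take $l=1$ and $f_1=f(z)$. Then $\dt(q_1)\le\dt(e)/4$ for all $\tau$, and by (C3),
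$$[e]\le[(z-1/2)_+]\le[m_1]+[q_1].$$
If $\tau$ is densely finite, then $\dt(e)<\infty$, and so $\dt(m_1)\ge\frac34\dt(e)\ge3\dt(q_1)$. In particular $m_1\ne0$, and so $\dt(m_1)\ge3\dt(q_1)$ for the remaining trace too. Comparison gives \eqref{room}. The claim yields \eqref{inv} on the three chosen sets, and this is an open condition on $u$.

Now replace $y$ by $yu$, and repeat for the next triple of indices. The unitaries may be taken so close to $1$ that the earlier conclusions persist and $z$ moves by less than $1/4$ in total. The inequality $[e]\le[(z-1/2)_+]$, with the original $e$, then remains valid. The product of these finitely many unitaries is as required.

\emph{Case 2: $A$ has no such trace.} By comparison, \eqref{room} holds as soon as $m_k\ne0$. Represent $A$ irreducibly on $\mathcal H$. Partition $V_0$ into finitely many Borel sets of diameter less than a small $\eta>0$, and let $P_j\in\mathbb B(\mathcal H)$ be the corresponding spectral projections of $b$. The space $\overline{(z-1/2)_+\mathcal H}$ is infinite dimensional. Choose in it, successively, orthonormal vectors $\zeta_1,\dots,\zeta_4$ such that all the vectors $P_j\zeta_k$ are mutually orthogonal. Let $E_{jk}$ be the projection onto $\mathbb CP_j\zeta_k$, and put $E=\sum E_{jk}$.

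Choose distinct real numbers $s_{jk}$ within $\eta$ of a fixed point of the $j$th set. The operator
$$(1-E)b(1-E)+\sum_{j,k}s_{jk}E_{jk}$$
commutes with the $P_j$, agrees with $b$ on the complement of their sum, and is within $2\eta$ of $b$. Kadison's transitivity theorem, applied to $A_b(V_0)$, gives $h\in A_b(V_0)_\sa$ with $\|h\|\le2\eta$ such that $b_1=b+h$ satisfies $b_1P_j\zeta_k=s_{jk}P_j\zeta_k$. For small $\eta$, this is a $V$-perturbation of $b$.

Choose disjoint open neighbourhoods $O_k$ of the four finite sets $\{s_{jk}\}_j$. Let $\phi_k\in\mathrm C_c(V_0)$ vanish on $\{s_{jk}\}_j$ and equal $1$ on $K\setminus O_k$. Then $q_k\zeta_k=0$. Transitivity also gives a self-adjoint element of $\Her((z-1/2)_+)$ which has eigenvalue $k$ at $\zeta_k$. Functions of it are orthogonal positive contractions $f_k\le f(z)$ with $f_k\zeta_k=\zeta_k$. Thus $m_k\zeta_k=\delta^4\zeta_k$, and \eqref{room} holds. Any three points of $K$ avoid one of the four sets $O_k$, so the claim gives \eqref{inv} for all triples.
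\end{proof}

\subsection{Storing generators at the ends of the spectrum}

\begin{proof}[Proof of Theorem \ref{dense}]
Openness is clear. Since $a$ is non-scalar, its spectrum in $\tilde A$ has at least two points. Hence there are continuous $\phi_1,\phi_2\ge0$ with $\phi_1+\phi_2=1$, and non-zero $y_1,y_2\in A$ with $y_j\phi_j(a)=0$.

Let $b\in A_\sa$. It will be changed finitely many times, each time by an arbitrarily small amount, and will keep its name. If $A$ is unital, the set in question is invariant under adding real scalars, so in all cases we may assume that $0\in\spec(b)$. Replace $b$ by a nearby function of $b$ which vanishes near $0$, and add a small difference of two non-zero orthogonal positive elements annihilated by it. Then $\min\spec(b)<0<\max\spec(b)$. Choose a positive contraction $c\in A$ with
\begin{equation}\label{unit}
\|cxc-x\|<\eps,\qquad\|cb-b\|<\tfrac12\max\spec(b).
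\end{equation}
Later changes will be small enough to preserve \eqref{unit}.

\emph{Step 1: flattening the ends.} Let $\delta>0$ be small. Apply Lemma \ref{gp} with $U=\mathbb R$, first to $y_1$ and then to $y_2$, taking for $K$ the union of $\{-\delta\}$ and small compact neighbourhoods of the two extreme points of $\spec(b)$. Afterwards, choose $\alpha<0<\beta$ strictly between the extreme points of $\spec(b+\delta)$, and close to them. Let $\chi$ be the nearest-point retraction of $\mathbb R$ onto $[\alpha,\beta]$, and put
$$P(t)=t(t-\alpha)(t-\beta).$$
By continuity, $y_j^*y_j+P(\chi(b+\delta))^2$ is invertible for $j=1,2$. Hence there are $x_j,x_j'\in A$ with $c=P(\chi(b+\delta))x_j+y_j^*x_j'$.

As $f$ runs through an approximate unit of $A$, continuous functions of $b+\delta f$ converge strictly to the same functions of $b+\delta$. For suitable $f$, therefore, the elements
$$d_1=(b+\delta f-\beta)_+,\qquad d_2=(\alpha-b-\delta f)_+$$
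are non-zero, and after replacing $b$ by $\chi(b+\delta f)\in A$ one has
\begin{gather}
\alpha\le b\le\beta,\qquad bd_1=\beta d_1,\qquad bd_2=\alpha d_2,\label{flat}\\
\|c-P(b)x_j-y_j^*x_j'\|<\eps,\qquad j=1,2.\label{ends}
\end{gather}

We may also assume that $d_1ad_2\ne0$. Indeed, in an irreducible representation there are orthonormal vectors $\eta_1,\eta_2$ with $\langle a\eta_2,\eta_1\rangle\ne0$. By transitivity, some $e^{ik}$, with $k\in A_\sa$, carries unit vectors in the ranges of $d_1,d_2$ to $\eta_1,\eta_2$. The analytic function $t\mapsto d_1e^{-itk}ae^{itk}d_2$ is then non-zero at $1$, and so at arbitrarily small $t$. Conjugating $b,d_1,d_2$ by such an $e^{itk}$ preserves \eqref{flat} and \eqref{ends}.

Fix $\rho>0$ with $\rho\|x_j\|\le\eps$ for $j=1,2$. Let $A$ act on $\mathcal H$ in its universal representation. Whenever \eqref{ends} holds, every closed $a$-invariant subspace $\mathcal H_1$ satisfies
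\begin{equation}\label{test}
\|P(b)|_{\mathcal H_1}\|\le\rho\quad\Longrightarrow\quad\|c|_{\mathcal H_1}\|\le4\eps.
\end{equation}
To see this, write a unit vector $\xi\in\mathcal H_1$ as $\xi_1+\xi_2$, with $\xi_j=\phi_j(a)\xi\in\mathcal H_1$. Then $y_j\xi_j=0$, and the adjoint of \eqref{ends} gives $\|c\xi_j\|\le2\eps$.

\emph{Step 2: the elements to be stored.} Put $v=d_1ad_2$, and fix $0<\eta<\|v\|^2$. With $\psi(t)=1/\max(t,\eta)$, set
$$e=d_1(vv^*-\eta)_+d_1\ne0,\qquad s=d_2v^*\psi(vv^*)d_1.$$
Then $eas=e$. Theorem \ref{main}, applied to $\Her(e)$, gives a non-zero $h\in\Her(e)_+$ and a self-adjoint contraction $a'\in\Her(h)$ with $\Cs(a',h)=\Her(h)$. Put $h'=s(1+a')s^*$. Then $h\in\Her(d_1)_+$ and $h'\in\Her(d_2)_+$. Since $has=h$,
$$hah'ah=h^2+ha'h.$$
As $a'\in\Her(h)$, it can be recovered from $ha'h$ by multiplying on both sides by functions of $h$ and taking a limit. Thus
\begin{equation}\label{stored}
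\Her(h)\subseteq\Cs(a,h,h').
\end{equation}

\emph{Step 3: connecting $\Her(h)$ to the rest of $A$.} Put $U=(\alpha,\beta)$. There is $n\ge0$ such that $y=ha^n$ satisfies $yA_b(U)\ne0$. Otherwise, the $a$-invariant space $\cspan\{a^nh\mathcal H:n\ge0\}$ would be annihilated by $P(b)$, and \eqref{test} would give $\|c\xi\|<1/2$ for unit vectors $\xi\in h\mathcal H$. But these satisfy $b\xi=\beta\xi$, so $\|c\xi-\xi\|<1/2$ by \eqref{unit}, a contradiction.

Change $b$ by Lemma \ref{gp}, applied to $y$, $U$, and
$$K=\{t\in[\alpha,\beta]:|P(t)|\ge\rho\}\subseteq U\setminus\{0\}.$$
A sufficiently small $U$-perturbation preserves \eqref{flat} and \eqref{ends}. Put
$$N=\Cs(1,a,b),\qquad R=\cspan NhA,\qquad\mathcal H_1=(R\mathcal H)^\perp.$$
The space $\mathcal H_1$ is invariant under $a$ and $b$, and is annihilated by $y$. Since $y^*y+(b-t)^6$ is invertible for $t\in K$, the spectrum of $b|_{\mathcal H_1}$ misses $K$. By \eqref{test},
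$$\dist(c,R)=\|c|_{\mathcal H_1}\|\le4\eps.$$
(The equality holds because $R^{**}=pA^{**}$, where $p$ is the projection onto $\overline{R\mathcal H}$.) Choose $r\in R$ with $\|r-c\|<5\eps$. Then
\begin{equation}\label{approx}
\|rxr^*-x\|<15\eps,\qquad rxr^*\in\cspan N\Her(h)N.
\end{equation}

\emph{Step 4: storing.} For arbitrarily small $\sigma>0$, put $b'=b+\sigma(h-h')$. By \eqref{flat},
$$(b'-\beta)_+=\sigma h,\qquad(\alpha-b')_+=\sigma h'.$$
So $\Cs(1,a,b')$ contains $h$, $h'$, and $b$. By \eqref{stored} and \eqref{approx}, it contains an element within $15\eps$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Both sets in the statement are $G_\delta$, because the distance from a fixed element to the algebra generated by a tuple is upper semicontinuous in the tuple.

For density, replace $a$ by its real or imaginary part, whichever is non-scalar. By Theorem \ref{dense} and Baire's theorem, $\Cs(1,a,b)=\tilde A$ for a dense set of $b\in A_\sa$. For such $b$, the algebra $\Cs(a,b)$ is a non-zero ideal of $\tilde A$ contained in $A$, and so equals $A$. The non-scalar elements are dense in $A_\sa$, and so the generators $a+ib$ are dense in $A$.

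The generator rank of a separable algebra is at most one if generators are dense in its minimal unitization (\cite{Th21}). Suppose that $A$ is not unital, that $g$ generates $A$, and that $\mu\in\mathbb C\setminus\{0\}$. Then $\Cs(g+\mu)$ is an ideal of $\tilde A$ not contained in $A$, and so equals $\tilde A$. Thus the generator rank is at most one in all cases. It is not zero, because $A$ is not commutative.
\end{proof}

\begin{rem}
Among admissible algebras, the first conclusion of Theorem \ref{B} characterizes simplicity. If $a$ lies in a proper ideal $J$ and $\Cs(a,b)=A$ with $b$ self-adjoint, then $A/J$ is commutative, which almost divisibility excludes. Density of the generators is not proved here for non-simple algebras. Does it hold for every admissible algebra?
\end{rem}

\appendix

\section{Proof of Theorem \ref{phase}}

Let $c\in B$ be strictly positive. The element $\lambda$ is assembled from pieces of small rank, each placed almost orthogonally to finitely many elements determined by the earlier pieces.

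\begin{lem}\label{place}
Let $e,q\in B$ be positive contractions with $\dt(e)+\dt(q)\le1/2$ for all $\tau\in\T(B)$, and let $\eta>0$. There is $v\in B$ such that
$$v^*v\le e,\qquad\|qv\|\le\eta,\qquad\tau(e-v^*v)\le2\eta\quad(\tau\in\T(B)).$$
\end{lem}

\begin{proof}
Let $0\le f\le1$ vanish on $[0,\eta/2]$ and equal $1$ on $[\eta,\infty)$. Put $m=(1-f(q))c(1-f(q))$, so that $[c]\le[m]+[f(q)]$. Choose an integer $k\ge1/\eta$, and $s\in(B\otimes\mathcal K)_+$ with $k[s]\le[q]$ and $[f(q)]\le(k+1)[s]$.

For $\tau\in\T(B)$, one has $\dt(m)\ge1-\dt(q)\ge2\dt(e)$. For a trace with $\dt(c)=\infty$, one has $\dt(m)+\dt(s)=\infty$. So $[e]\le[m]+[s]$ by comparison. By (C1), $(e-\eta)_+=v^*v+w^*w$, with $vv^*\in\Her(m)$ and $ww^*\in\Her(s)$. Then $v\in B$ and $\|qv\|\le\eta$, while $\tau(w^*w)\le\dt(s)\le\eta$ for $\tau\in\T(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Choose $0\le f\le1$, vanishing near $0$, with $\|f(c)x-x\|<\eps$ for $x\in G\cap B$. Put $L=|G|^2+3|G|$, and let $n$ be a multiple of $4$ with $(n/4+L+1)/(n-1)\le1/2$. By almost divisibility and (C1),
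$$f(c)=e_1+\dots+e_n,\quad\text{with}\quad e_j\in B_+,\quad\dt(e_j)\le\frac1{n-1}\quad(\tau\in\T(B)).$$
Divide $\{1,\dots,n\}$ into four consecutive blocks of equal length.

Choose $v_1,\dots,v_n$ successively, with $v_j^*v_j\le e_j$, as follows. Let $\Lambda_j=\sum_{l<j}v_l$, and let $\mu_j$ be the part of this sum coming from the block which contains $j$. Put
$$G_j=\{x,\ x\Lambda_jy,\ x\Lambda_j^*,\ x^*\Lambda_j^*:\ x,y\in G\},\qquad q_j=\mu_j\mu_j^*+\sum_{z\in G_j}z^*e_jz.$$
Since $|G_j|\le L$, one has $\dt(e_j)+\dt(q_j)\le1/2$ on $\T(B)$. Apply Lemma \ref{place} to $e_j$ and a positive multiple of $q_j$. It gives $v_j$ for which
$$\tau(e_j-v_j^*v_j),\qquad\|\mu_j^*v_j\|,\qquad\|v_jzv_j\|\le\|e_j^{1/2}zv_j\|\quad(z\in G_j)$$
are as small as desired, uniformly in $\tau$. A tracial state is bounded by the spectral radius, so $|\tau(v_jz)|\le\|(v_jz)^2\|^{1/2}$ is as small as desired too.

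Put $\Lambda=\sum_jv_j$. The sum $\mu$ over one block has $\mu^*\mu$ arbitrarily close to the corresponding sum of the $v_j^*v_j$, which is at most $1$. So one can arrange that $\|\Lambda\|\le5$. For $x,y\in G$,
\begin{align*}
\tau(\Lambda x)&=\sum_j\tau(v_jx),\\
\tau(\Lambda x\Lambda y)&=\sum_j\big(\tau(v_jxv_jy)+\tau(v_jx\Lambda_jy)+\tau(v_jy\Lambda_jx)\big),\\
\tau(\Lambda^*\Lambda x)-\tau(f(c)x)&=\sum_j\big(\tau((v_j^*v_j-e_j)x)+\tau(v_jx\Lambda_j^*)+\overline{\tau(v_jx^*\Lambda_j^*)}\big).
\end{align*}
All three can therefore be made smaller than $\eps$ in absolute value, for all $\tau\in\T(B)$. Take $\lambda=\Lambda/5$.
\end{proof}

\end{document}
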